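# Jumping lines for fundamental groups and tangential Alexander polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** A line is jumping for a plane curve if, used as the line at infinity, it gives a larger fundamental group than a generic line does. We determine all one-parameter families of jumping lines of an arbitrary reduced curve. An irreducible curve has infinitely many jumping lines if and only if it is dual to an immersed curve of degree at least three. Its Alexander polynomial changes for infinitely many lines if and only if it is the three-cuspidal quartic. The classification of jumping families extends to hypersurfaces.

## 1. Introduction

Let $C\subset\mathbb P^2$ be a reduced complex curve of degree $d$ and let $L\not\subset C$ be a line. We study how the group
$$G_L:=\pi_1(\mathbb P^2-(C\cup L))$$
and the Alexander polynomial $\Delta_C(t;L)$ depend on $L$. All lines transverse to $C$ give the same group $G_{gen}$ and the same polynomial $\Delta_C(t)$. For every $L$ there is a surjection $G_L\to G_{gen}$. We call $L$ a *jumping line* if this surjection is not injective.

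Oka [O2] proposed using tangent lines to obtain invariants finer than the generic ones. In his examples of quartics the new Alexander polynomials come from a few special lines, with one exception. For the three-cuspidal quartic, every simple tangent gives the braid group $B_3$ and the polynomial $t^2-t+1$. This raises the question of which curves have general tangential invariants different from the generic ones.

The usual criteria do not decide this. The centrality lemma of [O1] and the product theorem of [OS] require transversality. Nori's theorem [N, Proposition 3.27] requires positivity. It does not apply to $L$, whose self-intersection is $-1$ once a simple tangency is resolved, and it applies to $C$ only if $C$ has few singularities.

We answer the question without restricting the degree, the singularities or the number of components (Theorem 5). For an irreducible curve $C$ of degree $d\ge2$ the results are as follows.

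(A) *The set of jumping lines is finite unless $C$ is dual to an immersed curve of degree $\ge3$. In that case every simple tangent is jumping* (Corollary 6).

(B) *The equality $\Delta_C(t;L)=\Delta_C(t)$ holds for all simple tangents, and for all but finitely many lines, unless $C$ is the three-cuspidal quartic* (Theorem 7).

Thus Oka's quartic is the only irreducible example of its kind in any degree. Isolated jumping lines exist in arbitrarily large degree (§4.2), and we do not classify them.

The method is to fix a second line $M$ and follow the point $L\cap M$ as $L$ moves. This carries the commutation relation at a transverse point of $C\cap L$ to other pairs of generators. Moving a puncture in this way is the point-pushing construction of [B]. The maps to braid groups used in the exceptional cases go back to Zariski [Z2] and Dolgachev–Libgober [DL]. Families of concurrent lines belong to the known theory of removing a generic fibre (compare [CE]). For a related bound on the exceptional hyperplanes in Bertini's theorem, see [PS].

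The remaining sections are:

§2 Fundamental groups and families of lines
§3 Moving the line at infinity
§4 Classification of jumping families
§5 Tangential Alexander polynomials
§6 Hypersurfaces

## 2. Fundamental groups and families of lines

### 2.1. The lasso at infinity

Let $M$ be a line transverse to $C\cup L$. By Zariski's theorem, the map $\pi_1(M-(C\cup L))\to G_L$ is surjective. A *geometric basis* of a punctured sphere is a system of lassos, one for each puncture, with simple disjoint tails, ordered so that their product is $1$. We use bases $(\omega,g_1,\dots,g_d)$ in which $\omega$ is the lasso for $L$.

A *simple tangent* is a line which meets $C$ only at smooth points, with intersection numbers $2,1,\dots,1$. A general tangent to a non-linear component is simple. The simple tangents to one component form a connected equisingular family, so they all have the same invariants.

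**Lemma 1.** (1) *We have $G_{gen}\cong G_L/[\omega,G_L]$. Hence $L$ is jumping if and only if $\omega$ is not central.*

(2) *If $L$ is a simple tangent, the geometric basis on $M$ can be chosen so that, in $G_L$,*
$$g_2=\omega g_1\omega^{-1},\qquad \omega^{-1}g_1\omega=g_1g_2g_1^{-1},\qquad [\omega,g_j]=1\quad(j\ge3).\tag{1}$$
*Here $g_1,g_2$ are lassos for the component touched by $L$, and $G_{gen}$ is obtained by adding the relation $g_1=g_2$.*

*Proof.* Use the Zariski–van Kampen method for the pencil through $M\cap L$, with reference fibre $M$. Let $L'\ne M$ be another member transverse to $C$. Let $\beta_1,\dots,\beta_k$ be the braid monodromies of the singular members other than $L$, and let $\beta_L$ be that of $L$.

The group $G_L$ is generated by $g_1,\dots,g_d$, subject to $\beta_i(g_j)=g_j$. The group $G_{L'}$ has the further relations $\beta_L(g_j)=g_j$. The product $\beta_1\cdots\beta_k\beta_L$ is the full twist, which acts as conjugation by $g_1\cdots g_d=\omega^{-1}$. Therefore $\beta_L(g_j)=\omega^{-1}g_j\omega$ in $G_L$. This proves the first assertion.

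For a simple tangent, $\beta_L$ is a half twist. In a suitable basis it sends $g_1\mapsto g_1g_2g_1^{-1}$ and $g_2\mapsto g_1$, and fixes the other generators. This proves the second. ∎

### 2.2. Envelopes

By generic topological triviality [V], the dual plane $\check{\mathbb P}^2$ has a finite partition into locally closed sets over which the triple $(\mathbb P^2,C,L)$ is locally trivial. So the set of jumping lines is constructible. It is infinite exactly when it contains the general member of some irreducible curve $\Gamma\subset\check{\mathbb P}^2$.

Fix an irreducible curve $\Gamma$ of degree $\nu$, with normalization $X$. Write $L_s$ for the line given by $s\in X$.

Suppose $\nu\ge2$, and let $D\subset\mathbb P^2$ be the dual curve of $\Gamma$. We call $L_s$ a *flex line* of $D$ if $X\to\check{\mathbb P}^2$ is not an immersion at $s$. For a branch $(t^a,t^b+\cdots)$ of $D$ with $a<b$, this means $b-a\ge2$. Thus the tangent at a flex is a flex line, and the tangent at an ordinary cusp is not one on account of that branch. We say that $\Gamma$ is *immersed* if there are no flex lines.

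The members of $\Gamma$ through a point $x$ form a divisor $E_x$ of degree $\nu$ on $X$. The *envelope* of $\Gamma$ is
$$\operatorname{Env}(\Gamma):=\{x\mid E_x\text{ is not reduced}\}=D\cup(\text{flex lines of }D).$$
If $\Gamma$ is immersed of geometric genus $g$, the class formula gives
$$\deg D=2\nu+2g-2.\tag{2}$$

### 2.3. The trace on a generic line

Now let $\nu\ge1$, and choose a line $M$ generic with respect to $C$ and $\Gamma$. Define
$$\varphi:X\to M,\qquad \varphi(s)=L_s\cap M.$$
This is the projection of $\Gamma$ from a generic point. It has degree $\nu$ and monodromy group $S_\nu$ [ACGH, III.1]. For $\nu\ge2$ its branch locus is $M\cap\operatorname{Env}(\Gamma)$.

Let $X_0\subset X$ be a non-empty Zariski open set on which $\varphi(s)\notin C$ and over which $(\mathbb P^2,C,L_s)$ is locally trivial. For $s\in X_0$, the line $M$ is transverse to $C\cup L_s$.

We call $y\in M\cap C$ *exceptional* if $T_yC$ is the only member of $\Gamma$ through $y$.

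**Lemma 2.** (1) *The image of $\varphi_*:\pi_1(X_0)\to\pi_1(M-C)$ has index at most $\nu$. The map is surjective if $\nu=1$, or if $\nu\ge2$ and $\operatorname{Env}(\Gamma)\not\subset C$.*

(2) *If $y$ is exceptional, then either $\nu=1$ and $y$ lies on a member of $\Gamma$ contained in $C$, or $\nu=2$ and $y\in D\subset C$.*

*Proof.* (1) Over a Zariski open subset of $M-C$, the map $\varphi$ is a connected covering of degree $\nu$. This bounds the index and settles the case $\nu=1$.

The image of $\varphi_*$ defines a factorization $X\to X'\to M$, with $X'\to M$ unramified outside $C$. Since $S_\nu$ is primitive, one of the two maps has degree one. If $\operatorname{Env}(\Gamma)\not\subset C$, then $\varphi$ is ramified over a point outside $C$. So $X\to X'$ is not an isomorphism, and $X'=M$.

(2) The point $y$ is a general point of a component $C_1$ of $C$, and the line $\check y\subset\check{\mathbb P}^2$ meets $\Gamma$ only at the point $T_yC$.

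If $C_1$ is a line, then $\check y$ is a general line through the point $C_1\in\Gamma$. This forces $\nu=1$. Otherwise the general tangent of $C_1$ belongs to $\Gamma$, so $C_1=D$. By biduality $\check y$ is a general tangent of $\Gamma$. Its order of contact is two, so $\nu=2$. ∎

## 3. Moving the line at infinity

For $s\in X_0$ put
$$M_s=M-C-\{\varphi(s)\},\qquad Y_s=\mathbb P^2-(C\cup L_s).$$
A path in $M-C$ from $x$ to $x'$ extends to an isotopy of $M$ fixing $M\cap C$. The resulting homeomorphism $M-C-\{x\}\to M-C-\{x'\}$ is the *push* along the path. Up to homotopy it depends only on the homotopy class of the path. Induced maps of fundamental groups are understood up to conjugation.

**Lemma 3.** *Let $\gamma$ be a path in $X_0$ from $s_0$ to $s_1$. The push $M_{s_0}\to M_{s_1}$ along $\varphi\circ\gamma$ and the transport $Y_{s_0}\to Y_{s_1}$ along $\gamma$ commute with the inclusions up to homotopy. In particular, pushes along elements of $\varphi_*\pi_1(X_0,s_0)$ preserve the kernel of $\pi_1(M_{s_0})\to\pi_1(Y_{s_0})$.*

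*Proof.* The spaces $M_s$ and $Y_s$ form fibre bundles over $X_0$. The inclusion is a fibre-preserving map, so it commutes with transport up to homotopy. The first bundle is the pull-back by $\varphi$ of the bundle over $M-C$ with fibres $M-C-\{x\}$, whose transport is the push. ∎

Fix $s_0\in X_0$ and put $L=L_{s_0}$.

**Lemma 4.** *Let $y\in M\cap C$, and assume one of the following.*

(i) *The map $\varphi_*$ is surjective and $y$ is not exceptional.*

(ii) *The map $\varphi$ is unramified over $M-C$, and every member of $\Gamma$ through $y$ is transverse to $C$ at $y$.*

*Then in every geometric basis of $M_{s_0}$, the lassos around $\varphi(s_0)$ and $y$ commute in $G_L$.*

*Proof.* The two tails form a simple arc $\alpha$ from $\varphi(s_0)$ to $y$. Let $N\subset M$ be a disc neighbourhood of $\alpha$ with $N\cap C=\{y\}$. We show that $\pi_1(N-\{\varphi(s_0),y\})$ has abelian image in $G_L$. After an isotopy, $\alpha$ is radial near $y$ and its interior avoids the finite set $\varphi(X-X_0)$.

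We first find a point $s'\in\varphi^{-1}(y)$ such that $L_{s'}$ is transverse to $C$ at $y$, together with points $s_1\in X_0$ arbitrarily near $s'$ having two properties:

- the point $\varphi(s_1)$ lies on $\alpha$;
- the part $\alpha'$ of $\alpha$ ending at $\varphi(s_1)$ is homotopic in $M-C$ to $\varphi\circ\gamma$, for a path $\gamma$ in $X_0$ from $s_0$ to $s_1$.

In case (ii), lift $\alpha$ starting at $s_0$. In case (i), a suitable $s'$ exists because $y$ is not exceptional. Since $\varphi$ is open, there are points $s_1\in X_0$ over $\alpha$ arbitrarily near $s'$. Join $s_0$ to $s_1$ by any path in $X_0$, and correct its image by a loop using the surjectivity of $\varphi_*$.

Take a small ball $B$ around $y$. For $s_1$ near $s'$, the curves $C$ and $L_{s_1}$ meet $B$ in two discs crossing normally, so $\pi_1(B\cap Y_{s_1})\cong\mathbb Z^2$.

The push along $\alpha'$ can be supported in $N$. It carries $N-\{\varphi(s_0),y\}$ onto $N-\{\varphi(s_1),y\}$. The fundamental group of the latter comes from a small twice-punctured disc in $B\cap M$. Its image in $\pi_1(Y_{s_1})$ is therefore abelian, and Lemma 3 gives the assertion. ∎

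## 4. Classification of jumping families

### 4.1. The main theorem

**Theorem 5.** *Let $C$ be a reduced plane curve, and let $\Gamma\subset\check{\mathbb P}^2$ be an irreducible curve of degree $\nu$. For $\nu\ge2$ let $D$ be its dual curve. The general member of $\Gamma$ is jumping for $C$ if and only if one of the following holds.*

(a) *$\nu=1$, and $C$ contains at least two members of $\Gamma$.*

(b) *$\nu=2$, $C$ contains the conic $D$, and the map $\pi_2(\mathbb P^2-C)\to\pi_2(\mathbb P^2-D)\cong\mathbb Z$ is not surjective.*

(c) *$\nu\ge3$, and $C$ contains $D$ and all its flex lines.*

*Proof.* Let $L=L_{s_0}$ be general and put $U=\mathbb P^2-C$.

**Step 1: families which do not jump.** Suppose either that $\nu=1$ and $C$ contains at most one member of $\Gamma$, or that $\nu\ge2$ and $\operatorname{Env}(\Gamma)\not\subset C$. By Lemma 2, $\varphi_*$ is surjective and at most one point of $M\cap C$ is exceptional. By Lemma 4, $\omega$ commutes with all but at most one of $g_1,\dots,g_d$. Since $\omega g_1\cdots g_d=1$, it commutes with all of them. So $L$ is not jumping.

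**Step 2: case (a).** Let $C$ contain $k\ge2$ members of the pencil. Projection from its centre gives a surjection of $G_L$ onto the group of a sphere with $k+1$ punctures. This group is free of rank $k$, and $\omega$ maps to a lasso. So $\omega$ is not central.

In the remaining cases $\nu\ge2$ and $\operatorname{Env}(\Gamma)\subset C$. Then
$$\widetilde U=\{(x,s)\in U\times X\mid x\in L_s\}\longrightarrow U$$
is an unramified covering of degree $\nu$. It is connected, being Zariski open in a $\mathbb P^1$-bundle over $X$. Let $T\subset\widetilde U$ be the inverse image of $U-L$. Choose its base point so that $\omega$ lifts to a lasso for the fibre $\{s=s_0\}$.

**Step 3: case (c).** Suppose first that $X$ has positive genus. The space $T$ is Zariski open in a $\mathbb P^1$-bundle over $X-\{s_0\}$. So $\pi_1(T)$ surjects onto the non-abelian free group $\pi_1(X-\{s_0\})$. The image of $\omega$ is non-trivial, and hence $\omega$ is not central.

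Suppose next that $X=\mathbb P^1$, and put $s_0=\infty$. For $x\in U-L$, the divisor $E_x$ consists of $\nu$ distinct points of $\mathbb C$. We obtain a homomorphism
$$G_L\longrightarrow B_\nu\tag{3}$$
whose image permutes the strings transitively. The image of $\omega$ is a pure braid in which one string goes once around all the others. Its non-zero linking numbers form a star on $\nu$ vertices. If $\omega$ were central, this star would be invariant under a transitive permutation group. That is impossible for $\nu\ge3$.

**Step 4: conics.** Let $\nu=2$ and $D\subset C$. The double covering of $\mathbb P^2-D$ is $X\times X$ minus the diagonal. Denote its projections by $p_1,p_2$. It is an affine line bundle over $X\cong S^2$, so $\deg p_1$ identifies $\pi_2(\mathbb P^2-D)$ with $\mathbb Z$. Since $p_1\ne p_2$ everywhere, every sphere has $\deg p_2=-\deg p_1$. We must prove that $\omega$ is central if and only if some map $S^2\to\widetilde U$ has $\deg p_1=1$.

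Take the basis of Lemma 1 (2) and put $\omega'=g_1^{-1}\omega g_1$. The inverse image of $L$ in $\widetilde U$ consists of the two irreducible curves $F_i=p_i^{-1}(s_0)$. As $g_1$ exchanges the sheets, $\omega$ and $\omega'$ are lassos in $\pi_1(T)$ for $F_1$ and $F_2$ respectively.

If $\omega$ is central, then $\omega=\omega'$ in $\pi_1(T)$. A homotopy between them, capped by the two meridian discs, is a sphere of degree $\pm1$.

Conversely, suppose that a sphere of degree one exists. Then $p_1:\widetilde U\to X$ is onto, so no member of $\Gamma$ lies in $C$. Thus Lemma 4 (ii) applies to every point of $M\cap(C-D)$. Applied to the geometric basis $(g_1,\omega',g_2,\dots,g_d)$, it shows that $\omega'$ commutes with $g_3,\dots,g_d$. Hence $\omega'$ commutes with $\omega g_1g_2$.

By (1), $\omega$ commutes with $g_1g_2$. So the element
$$z=(g_1\omega)^2=g_1g_2\omega^2=g_1^2\omega'\omega$$
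commutes with $\omega$ and with $g_1\omega$, and therefore with $g_1$ and $\omega'$. Since $\omega g_1g_2=z\omega^{-1}$, it follows that $[\omega,\omega']=1$. The last expression for $z$ now gives $[g_1^2,\omega]=1$.

Thus conjugation by $g_1$ exchanges $\omega$ and $\omega'$, while $\omega,g_3,\dots,g_d$ commute with both. These elements generate $G_L$, and among them only $g_1$ exchanges the sheets. So $\omega$ and $\omega'$ are central in $\pi_1(T)$.

Make the given sphere transverse to $F_1\cup F_2$. Its intersection numbers with the two curves are $1$ and $-1$. Removing small discs around the intersection points gives the relation $\omega\omega'^{-1}=1$. Hence $\omega$ commutes with $g_1$ and is central in $G_L$. ∎

**Corollary 6.** *Let $C$ be irreducible of degree $\ge2$. If $C$ is a conic or has a flex line, it has finitely many jumping lines, and none of them is a simple tangent. Otherwise every simple tangent is jumping.*

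*Proof.* Case (a) cannot occur. In the other two cases $D=C$, and for a conic the map in (b) is the identity. ∎

For an ordinary flex at a smooth point of $C$, there is also a short local argument, probably familiar to specialists. A nearby tangent crosses $C$ again close to the flex, and this makes the local group abelian. Lemma 4 covers in addition singular branches and flexes lying on other components.

### 4.2. Examples

**1. Zariski's curves.** Let $\Gamma$ be an immersed rational curve of degree $\nu\ge3$, and let $C=D$. By (2), $d=2\nu-2$. The map $x\mapsto E_x$ embeds $M$ as a line in the space of binary forms of degree $\nu$. This line meets the discriminant in $2\nu-2$ distinct points, hence transversely, and meets the hyperplane of forms vanishing at $\infty$ in one further point.

By Zariski's theorem, (3) is therefore surjective. It sends each $g_j$ to a half twist. For $\nu=3$ the curve $C$ is the three-cuspidal quartic, and this is the braid group found in [O2, §4.5].

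**2. Conics.** Let $C$ consist of a conic and the six lines joining four of its points. The pencil of conics through these points makes $\mathbb P^2-C$ a bundle of four-punctured spheres over a four-punctured sphere. So $\pi_2(\mathbb P^2-C)=0$. A general tangent to the conic is jumping, although $C$ contains none of its tangents.

**3. Isolated jumping lines.** Let $\Gamma$ be rational of degree $\nu\ge3$, immersed except for one ordinary cusp. Its dual $C$ has degree $2\nu-3$ and a single flex line $L$. The divisors $E_x$ give a transitive action of $G_L$ on $\nu$ letters, in which $\omega$ is a transposition. So $L$ is jumping, while $C$ has only finitely many jumping lines by Corollary 6.

## 5. Tangential Alexander polynomials

### 5.1. Uniqueness of the three-cuspidal quartic

Put $\Lambda=\mathbb C[t,t^{-1}]$. Let $K$ be the kernel of the map $G_L\to\mathbb Z$ sending every $g_j$ to $1$. Then $\Delta_C(t;L)$ is the order of the $\Lambda$-module $A_L=H_1(K;\mathbb C)$.

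**Theorem 7.** *Let $C$ be irreducible of degree $d\ge2$ and let $L$ be a simple tangent. Then*
$$\frac{\Delta_C(t;L)}{\Delta_C(t)}=\begin{cases}t^2-t+1&\text{if $C$ is the three-cuspidal quartic,}\\ 1&\text{otherwise.}\end{cases}$$
*In the second case $\Delta_C(t;L')=\Delta_C(t)$ for all but finitely many lines $L'$.*

*Proof.* Let $\Gamma$ be the dual curve of $C$. We may take $L=L_{s_0}$ general, and we use the basis of Lemma 1 (2) on $M$.

**Step 1: the possible new roots.** Let $u\in A_L$ be the class of $g_1g_2^{-1}$. By Lemma 1, $A_{gen}=A_L/\Lambda u$. The relations (1) give
$$\omega^{-1}(g_1g_2^{-1})\omega=g_1(g_1g_2^{-1})^{-1}g_1^{-1},$$
so $t^du=-tu$. Hence $q(t)=\Delta_C(t;L)/\Delta_C(t)$ divides $t^{d-1}+1$.

Suppose $q(\lambda)=0$. Then $\lambda\ne1$ and $A_L/(t-\lambda)A_L\neq0$. Since $G_L=K\rtimes\mathbb Z$, there is a representation $G_L\to\operatorname{Aff}(\mathbb C)$ with non-abelian image in which every $g_j$ has multiplier $\lambda$.

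If $\lambda=-1$, this image is $R\rtimes\{\pm1\}$ for a non-zero finitely generated subgroup $R\subset\mathbb C$. It has $(\mathbb Z/2)^2$ as a quotient, contrary to $H_1(G_L)\cong\mathbb Z$. So $\lambda\ne-1$, and the multiplier of $\omega$ is
$$\mu:=\lambda^{-d}=-\lambda^{-1}\ne1.$$

**Step 2: a finite orbit of lines.** Put $F=\pi_1(M_{s_0})$. Consider the affine representations of $F$ with these multipliers, normalized by a translation so that $\omega$ fixes $0$. They have the form
$$\omega:x\mapsto\mu x,\qquad g_j:x\mapsto\lambda x+(1-\lambda)c_j,$$
and are parametrized by the vector space
$$W=\Big\{c\in\mathbb C^d\ \Big|\ \sum_j\lambda^{j-1}c_j=0\Big\},\qquad\dim W=d-1.$$

By (1), a representation which factors through $G_L$ has $c_2=\mu c_1$ and $c_j=0$ for $j\ge3$. By Step 1, these representations therefore form exactly one line $\ell\subset W$.

Inner automorphisms of $F$ act on $W$ by scalars. So $\pi_1(M-C)$ acts by pushes on the set of lines in $W$. By Lemma 3, the subgroup $\varphi_*\pi_1(X_0)$ fixes $\ell$. By Lemma 2, the orbit of $\ell$ has at most $\nu$ elements.

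**Step 3: the orbit spans $W$.** This follows from the classical irreducibility of the Pochhammer hypergeometric monodromy (compare [DM]). We include the computation. For each $j$, the system
$$(\omega,\ g_j,\dots,g_d,\ \omega g_1\omega^{-1},\dots,\omega g_{j-1}\omega^{-1})$$
is a geometric basis. Let $\tau_j$ conjugate its first two members by $\omega g_j$ and fix the others. This is a twist about a circle enclosing only $\varphi(s_0)$ and the $j$-th puncture. So it is the push along a loop around that puncture.

After composing a representation with $\tau_j$, the fixed point of $\omega$ becomes $\mu(1-\lambda)c_j$. Translating it back to $0$, we find that $\tau_j$ acts on $W$ by
$$c\longmapsto c-c_je_j,\qquad
(e_j)_k=\begin{cases}1-\lambda&k<j,\\ 1-\mu\lambda&k=j,\\ \mu(1-\lambda)&k>j.\end{cases}$$

A non-zero subspace invariant under all $\tau_j$ contains some $e_j$. Since $(e_j)_k\ne0$ for $k\ne j$, it then contains every $e_k$. In terms of the standard basis $\varepsilon_k$ of $\mathbb C^d$,
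$$e_{j+1}-e_j=(1-\mu)(\varepsilon_{j+1}-\lambda\varepsilon_j).$$
These $d-1$ vectors span $W$. Hence the orbit of $\ell$ spans $W$, and
$$\nu\ge d-1.\tag{4}$$

**Step 4: conclusion.** If $q\ne1$, then $L$ is jumping. By Corollary 6, $\Gamma$ is immersed and $\nu\ge3$. Formulas (2) and (4) give $\nu+2g\le3$. So $\Gamma$ is a nodal cubic and $C$ is the three-cuspidal quartic.

For this quartic, the surjection $G_L\to B_3$ of §4.2 shows that $t^2-t+1$ divides $\Delta_C(t;L)$. The roots of $\Delta_C(t)$ satisfy $t^4=1$, because $\omega$ is central in $G_{gen}$. So $t^2-t+1$ divides $q$, and equality follows from Step 1.

Finally, for any irreducible $C$, Theorem 5 shows that all but finitely many jumping lines are simple tangents. This gives the last assertion. ∎

### 5.2. Line degenerations

Let $C_\tau\to C+jL$ be a line degeneration in the sense of [O2, §5.2]. Thus $C_\tau$ and $C$ are irreducible, and $C_\tau$ has multiplicity $j$ at a fixed point of $L-C$. Oka's surjectivity theorem [O2, §5.3] gives $\Delta_{C_\tau}(t)\mid\Delta_C(t;L)$ for small $\tau\ne0$. Combining it with Theorem 7, we obtain the following.

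**Corollary 8.** *If the limit line is a simple tangent of $C$, and $C$ is not the three-cuspidal quartic, then $\Delta_{C_\tau}(t)$ divides the generic polynomial $\Delta_C(t)$.*

The exception is necessary, by the degeneration of sextics of torus type in [O2, §5.3.2].

## 6. Hypersurfaces

Let $V\subset\mathbb P^n$ be a reduced hypersurface, with $n\ge2$. Call a hyperplane $H\not\subset V$ *jumping* if its lasso is not central in $\pi_1(\mathbb P^n-(V\cup H))$.

For an irreducible curve $\Gamma\subset\check{\mathbb P}^n$ of degree $\nu\ge2$, let $D$ be its dual hypersurface. The *flex hyperplanes* of $D$ are the members of $\Gamma$ at which the normalization map is not an immersion.

**Theorem 9.** *Theorem 5 holds for $V\subset\mathbb P^n$, with hyperplanes in place of lines and with $D$ a quadric of rank three in case (b). The jumping hyperplanes form a constructible set of dimension at most one. If $V$ is irreducible, this set is infinite if and only if $V$ is dual to an immersed curve of degree $\ge3$.*

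*Proof.* Constructibility follows from [V] as before. We use the Zariski–Lefschetz theorem [GM] in the following form. If a plane $\Pi$ is transverse to a Whitney stratification of a hypersurface $Z$, then
$$\pi_i(\Pi-Z)\to\pi_i(\mathbb P^n-Z)$$
is bijective for $i=1$ and surjective for $i=2$.

Fix $\Gamma$ and stratify the family $V\cup H$, $H\in\Gamma$. Transversality holds for a general pair $(\Pi,H)$. So for a general $\Pi$, the general $H\in\Gamma$ is jumping for $V$ exactly when $H\cap\Pi$ is jumping for $V\cap\Pi$.

The lines $H\cap\Pi$ form a general plane projection $\Gamma'$ of $\Gamma$, with the same degree and normalization. For $\nu\ge2$, the envelope of $\Gamma'$ is the section by $\Pi$ of $D$ and its flex hyperplanes. Hence conditions (a) and (c) for $(V,\Gamma)$ are equivalent to those for $(V\cap\Pi,\Gamma')$.

For $\nu=2$, projection from the vertex of $D$ shows that $\Pi-D\to\mathbb P^n-D$ is a homotopy equivalence. Since $\pi_2(\Pi-V)\to\pi_2(\mathbb P^n-V)$ is surjective, condition (b) is also unchanged. This proves the first assertion.

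Only finitely many curves $\Gamma$ satisfy (a), (b) or (c), since each is spanned by two hyperplane components of $V$ or is dual to a component of $V$. A constructible set of dimension $\ge2$ contains the general points of infinitely many curves. This gives the bound on the dimension. The last assertion follows as in Corollary 6. ∎

## References

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, *Geometry of Algebraic Curves I*, Springer, 1985.

[B] J. Birman, *Braids, Links, and Mapping Class Groups*, Ann. of Math. Studies 82, 1974.

[CE] J. I. Cogolludo-Agustín and E. Elduque, *The fundamental group of the complement of a generic fiber-type curve*, arXiv:2507.15814.

[DL] I. Dolgachev and A. Libgober, *On the fundamental group of the complement to a discriminant variety*, Lecture Notes in Math. 862 (1981), 1–25.

[DM] P. Deligne and G. D. Mostow, *Monodromy of hypergeometric functions and non-lattice integral monodromy*, Publ. Math. IHÉS 63 (1986), 5–89.

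[GM] M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[N] M. V. Nori, *Zariski's conjecture and related problems*, Ann. Sci. École Norm. Sup. 16 (1983), 305–344.

[O1] M. Oka, *The monodromy of a curve with ordinary double points*, Invent. Math. 27 (1974), 157–164.

[O2] M. Oka, *Tangential Alexander polynomials and non-reduced degeneration*, arXiv:math/0601236.

[OS] M. Oka and K. Sakamoto, *Product theorem of the fundamental group of a reducible curve*, J. Math. Soc. Japan 30 (1978), 599–602.

[PS] B. Poonen and K. Slavov, *The exceptional locus in the Bertini irreducibility theorem for a morphism*, Int. Math. Res. Not. (2022).

[V] J.-L. Verdier, *Stratifications de Whitney et théorème de Bertini–Sard*, Invent. Math. 36 (1976), 295–312.

[Z2] O. Zariski, *On the Poincaré group of rational plane curves*, Amer. J. Math. 58 (1936), 607–619.
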